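# Long-lived axion-like particles from hadronic and electromagnetic cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projections for axion-like particles (ALPs) at SHiP seed the electromagnetic shower with photons from the first proton collision only. We add all later hadronic collisions by solving a scaling model of the cascade in closed form. The complete neutral-pion flux exceeds the first-collision flux at every energy and angle by an explicit factor, so the gain survives any detector selection. For light ALPs the yield is 3.2–3.5 times that of Patrone, Blinov and Plestid, which improves the reach at small coupling by a factor of 1.35. Two other hadronic models give 2.6 and 3.9 for the yield. Relative to the flux used in the more recent detector-level study, the rate grows by a factor of at least 1.5–1.9 for ALP energies up to 40 GeV, and cascades outproduce primary photons throughout that range. We also correct the loop-induced photon coupling of electron-coupled ALPs, which quadruples their Primakoff production at SHiP and BDX.

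## I. Introduction

A light pseudoscalar coupled to photons is among the simplest targets for a beam dump. Photons in the dump convert to ALPs in the Coulomb field of a nucleus, and the ALPs decay behind the shielding. At small coupling $g_{a\gamma\gamma}$ the event rate scales as $g_{a\gamma\gamma}^4$ times a weighted photon flux. A projection is therefore only as complete as that flux.

For SHiP, with its 400 GeV proton beam, the flux has been built up in stages. Döbrich, Jaeckel and Spadaro included photons from mesons made in the first collision [1]. Patrone, Blinov and Plestid followed the electromagnetic showers of these photons and found much larger yields at low mass [2]. Climescu, Kyselov and Ovchynnikov then imposed daughter acceptance and reconstruction [3]. Because shower photons are soft, they found that the gain is at most moderate for light ALPs, and subdominant or negligible for heavier ones.

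Both Refs. [2] and [3] stop the hadronic cascade after one collision, although about five sixths of the beam energy is then still in hadrons. Secondary hadrons have been included in other settings, such as ALPs at DUNE [4], positron annihilation in proton dumps [5] and dark photons at SHiP [6]. Ref. [3] lists secondary neutral mesons as a source but leaves them out of its ALP flux.

The purpose of this paper is to supply that contribution. A leading nucleon or a fast pion produces hard, forward photons. These pass the cuts that remove the electromagnetic shower, and they also seed showers of their own.

Our tools are standard: spectrum-weighted moments [7], shower theory [8], and the power law for energy flow in hadronic cascades [9]. The new results are the closed-form solution with its angular bounds and the resulting ALP yields. No simulation is used. The hadronic bounds are exact within the model of Sec. III, and the numbers inherit the uncertainty of that model.

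Section II fixes the couplings and Sec. III solves the cascade. Section IV derives the bounds, which Sec. V applies to SHiP. Residues and checks of the model are in the appendices.

## II. Axion couplings

We use the normalization of Ref. [2],

$$
\mathcal L\supset\frac{\alpha}{4\pi}\frac{c_{a\gamma\gamma}}{f}\,aF\tilde F+\frac{c_{aee}}{f}\,(\partial_\mu a)\,\bar e\gamma^\mu\gamma_5e . \tag{1}
$$

The effective photon coupling is $g_{a\gamma\gamma}=\alpha\tilde c_{a\gamma\gamma}/\pi f$. The photon-dominated benchmark has $c_{aee}=0$ at the weak scale, and the electron-dominated benchmark has $c_{a\gamma\gamma}=0$.

Bauer et al. [10] write the electron coefficient as $c_{ee}/2f$ and obtain $\tilde c_{a\gamma\gamma}=c_{a\gamma\gamma}+c_{ee}$ for $m_a\gg m_e$. In the normalization of Eq. (1) this reads

$$
\tilde c_{a\gamma\gamma}=c_{a\gamma\gamma}+2c_{aee}. \tag{2}
$$

As a check, the anomaly of the axial current has magnitude $(\alpha/2\pi)F\tilde F$, twice the coefficient in Eq. (1).

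Equation (5) of Ref. [2] lacks the factor of two, whereas the Yukawa coupling and $e^+e^-$ width in that paper follow Eq. (1). In the electron-dominated benchmark, the Primakoff cross section and the diphoton width are thus four times those given by its formulas. We keep this correction separate from the cascade gain. It does not affect the photon-dominated benchmark.

## III. Production mechanisms

A photon of energy $\omega$ converts to an ALP with probability $\sigma_{\gamma Z\to aZ}/\sigma_{\rm tot}$, whatever its origin. The ALP keeps the energy and nearly the direction of the photon, so we only need to count photons. We write $E_0=400$ GeV for the beam energy and use the moments $\tilde f(s)=\int_0^1x^sf(x)\,dx$.

**Hadronic cascade.** We assume Feynman scaling, with the same inclusive spectra for every projectile. Per collision, the spectra of neutral pions and of reinteracting hadrons are

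$$
\phi_1(x)=\frac{(1-\sqrt x)^2}{x},\qquad h(x)=1+2\phi_1(x), \tag{3}
$$

where $x$ is the fraction of the projectile energy. Other promptly decaying neutral mesons are counted as pions.

The first term of $h$ is a leading particle with the usual flat spectrum. The second describes charged mesons and is fixed by isospin. Energy is conserved: one half goes to the leading particle, one third to charged mesons and one sixth to neutral ones. Like Ref. [2], the model treats collisions as proton–proton. Appendix B compares it with data and estimates nuclear effects.

The SHiP target is about 12 interaction lengths deep [3] and is backed by an absorber, so we let every energetic hadron reinteract. We treat the target as pointlike, since it is about a meter long and the decay volume begins at 33 m.

Successive collisions multiply the moments, which are

$$
\tilde\phi_1=\frac1{2s(s+\frac12)(s+1)},\qquad \tilde h=\frac1{s+1}+2\tilde\phi_1 .
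$$

Summing the geometric series gives the spectrum $\phi$ of all neutral pions and the spectrum $U$ of all secondary hadrons, per proton:

$$
\tilde\phi=\frac{\tilde\phi_1}{1-\tilde h}=\frac1{2P(s)},\qquad
\tilde U=\frac{\tilde h}{1-\tilde h}=\frac{M(s)}{P(s)}. \tag{4}
$$

Here $P(s)=s^3+\frac12s^2-1$ and $M(s)=s^2+\frac12s+1$, and $x$ now refers to $E_0$. The series converges for ${\rm Re}\,s>s_0$, where $s_0=0.8581$ is the real zero of $P$.

**Angular spread.** Each secondary receives a Gaussian transverse momentum with $\langle p_T^2\rangle=k^2$ relative to its projectile. We take $k=0.4$ GeV and work at small angles.

Consider a pion with energy fraction $x$ whose ancestors, apart from the beam proton, had fractions $z_1>\dots>z_n$. Its angle $\boldsymbol\theta$ is a sum of Gaussian kicks, so it has the density $\mathcal G_v=e^{-\theta^2/v}/\pi v$ with

$$
v=v_1(1+\delta),\qquad v_1=\frac{k^2}{x^2E_0^2},\qquad \delta=\sum_{j=1}^n\frac{x^2}{z_j^2}. \tag{5}
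$$

Let $\Delta(x)$ be the pion spectrum weighted by $\delta$. To compute it, mark one ancestor. That ancestor has the spectrum $U(z)$, and its descendants have the spectrum $\phi(x/z)/z$ and the weight $(x/z)^2$. Hence

$$
\tilde\Delta(s)=\tilde U(s)\,\tilde\phi(s+2)=\frac{M(s)}{2P(s)P(s+2)} . \tag{6}
$$

We define $\psi=\phi-\Delta$. Both $\phi$ and $\psi$ are finite sums of powers of $x$, given in Appendix A.

**Electromagnetic cascade.** We use Approximation A of Rossi and Greisen [8]. The bremsstrahlung and pair spectra per radiation length are

$$
K_b(t)=\frac{4(1-t)}{3t}+t,\qquad K_p(t)=1-\frac43t(1-t),
$$

and the total conversion rate is $\mu=7/9$. Define

$$
A=\int_0^1[1-(1-t)^s]K_b\,dt,\quad B=2\int_0^1t^sK_p\,dt,\quad C=\int_0^1t^sK_b\,dt .
$$

A conversion multiplies the moments by $B/\mu$, and the total radiation of the leptons multiplies them by $C/A$. Let $n(y)$ count all photons that carry a fraction $y$ of the energy of one pion. Then

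$$
\tilde n(s)=\frac2{s+1}\,\frac{A}{D},\qquad D=A-\frac{BC}{\mu}. \tag{7}
$$

We need two exact properties of $n$. First, it is non-increasing, because the $\pi^0\to\gamma\gamma$ spectrum is flat. Second, $A(1)=1$, $D(1)=0$ and $D'(1)=2.253$, so $n(y)\to0.444/y^2$ at small $y$.

At finite $y$ we use the interpolation

$$
n(y)\simeq\frac4{9y^2}+\frac{14y}9 , \tag{8}
$$

which has the correct value $n(1)=2$. At $s=1.5,\,2,\,3,\,5$ its moments are $1.333,\,0.833,\,0.533,\,0.333$. Equation (7) gives $1.338,\,0.846,\,0.548,\,0.343$, so the agreement is within 3%. Only Eq. (14) and Table III rely on this interpolation.

## IV. Analytic methods

**Arbitrary selection.** Let $Y(x,\boldsymbol\theta)\ge0$ be the expected number of selected events from one pion. It includes the pion decay, the shower, ALP production and decay, and the detector response. The yield per proton is

$$
N=\int dx\,d^2\theta\;\Phi(x,\boldsymbol\theta)\,Y(x,\boldsymbol\theta),
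$$

where $\Phi$ is the pion flux. Previous calculations use the first-collision flux, which here is $\Phi_1=\phi_1\mathcal G_{v_1}$.

Widening a two-dimensional Gaussian lowers it by at most the ratio of the variances:

$$
\mathcal G_{v_1(1+\delta)}(\boldsymbol\theta)\ge\frac{\mathcal G_{v_1}(\boldsymbol\theta)}{1+\delta}.
$$

Let $R(x)\phi_1(x)$ be the pion spectrum weighted by $1/(1+\delta)$. Summing over ancestries and using $1-\delta\le1/(1+\delta)\le1$, we obtain

$$
\boxed{\;\Phi(x,\boldsymbol\theta)\ge R(x)\,\Phi_1(x,\boldsymbol\theta),\qquad \frac{\psi}{\phi_1}\le R\le\frac{\phi}{\phi_1}\;} \tag{9}
$$

Reweighting each first-collision pion by $R(x)$ therefore gives a lower bound on the complete yield. This holds for every mass, lifetime, production channel and set of cuts.

The function $R$ is decreasing. To see this, let $d\nu$ be the mean number of ancestor chains $(z_1,\dots,z_n)$ with $n\ge1$. Equation (3) gives

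$$
R(x)=1+\int_{z_n>x}d\nu\left[\frac{1-\sqrt{x/z_n}}{1-\sqrt x}\right]^2\frac1{1+x^2\sum_jz_j^{-2}} . \tag{10}
$$

Both factors in the integrand decrease with $x$, and the domain shrinks. Dropping the last factor shows that $\phi/\phi_1$ decreases as well.

**Soft ALPs in a cone.** We now accept ALPs with $\theta<\theta_0$ and treat photons and ALPs as collinear with their pion. A first-collision pion lies in the cone with probability

$$
\chi(x)=1-e^{-x^2/x_c^2},\qquad x_c=\frac{k}{\theta_0E_0}=\frac{1~{\rm mrad}}{\theta_0}.
$$

Write $w=\omega/E_0$. For $w\ll x$, a pion yields $n(w/x)/x\to0.444\,x/w^2$ photons per unit $w$, which is proportional to its energy. The soft ALP yield is thus proportional to $F$, the fraction of the beam energy that neutral pions carry into the cone. The cross section and the decay probability cancel in the ratio $F/F_1$ to the first-collision result.

Equation (9) bounds $F$ from below. Broadening can only reduce the probability of lying in the cone, which bounds it from above:

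$$
F^-\equiv\int_0^1x\psi\chi\,dx\;\le\;F\;\le\;\int_0^1x\phi\chi\,dx\equiv F^+ . \tag{11}
$$

The integrals are evaluated in Appendix A. For $x_c\le0.1$, and up to terms smaller than $0.002$,

$$
\begin{aligned}
F^-&=\tfrac{56}{61}-1.0164\,x_c^{0.1419},\\
F^+&=1-1.1071\,x_c^{0.1419},\\
F_1&=\tfrac16-\tfrac{\sqrt\pi}2x_c+\Gamma(\tfrac34)\,x_c^{3/2}-\tfrac12x_c^2 .
\end{aligned} \tag{12}
$$

**Fixed ALP energy.** Detector cuts favor harder ALPs, so we also need finite $\omega$. Let $G(\omega,\theta_0)$ be the ratio of the complete photon flux in the cone to the flux from first-collision pions and their showers. By Eq. (9),

$$
G\ge\frac{\int_w^1R\,\phi_1\chi\,n(w/x)\,dx/x}{\int_w^1\phi_1\chi\,n(w/x)\,dx/x}. \tag{13}
$$

Write $n(w/x)/x=(x/w^2)\,y^2n(y)$ with $y=w/x$. By Eq. (8), $y^2n(y)$ decreases with $x$, and so does $R$. Two decreasing functions have non-negative covariance under any positive measure (Chebyshev's integral inequality). Taking the measure $x\phi_1\chi\,dx$ gives

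$$
G\ge\frac{\int_w^1xR\,\phi_1\chi\,dx}{\int_w^1x\phi_1\chi\,dx}\ge\frac{\int_w^1x\psi\chi\,dx}{\int_w^1x\phi_1\chi\,dx}. \tag{14}
$$

The middle expression decreases with $w$. A bound at one energy therefore holds at all lower energies.

Next let $S(\omega,\theta_0)$ be the enhancement of the primary photon flux by electromagnetic showers alone. Both $\chi(x)$ and $n(w/x)$ are non-decreasing in $x$, so the same inequality gives

$$
S\ge\frac{\int_w^1\phi_1\,n(w/x)\,dx/x}{2\int_w^1\phi_1\,dx/x}. \tag{15}
$$

The right side is the mean of $n(y)/2$ with weight $(1-\sqrt{w/y})^2$ on $w<y<1$. Lowering $w$ shifts this weight toward small $y$, so this bound also extends to lower energies. The complete flux is $SG$ times the primary flux.

## V. Experimental projections

### A. Downstream fluxes

Table I gives the reweighting factor of Eq. (9). Secondary collisions more than double the pion flux at 40 GeV and multiply it by five at 10 GeV.

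**Table I.** Bounds on the reweighting factor $R$.

| $\pi^0$ energy (GeV) | 5 | 10 | 20 | 40 | 80 | 160 |
|---|---|---|---|---|---|---|
| Lower, $\psi/\phi_1$ | 8.17 | 5.03 | 3.25 | 2.22 | 1.61 | 1.23 |
| Upper, $\phi/\phi_1$ | 8.90 | 5.47 | 3.53 | 2.42 | 1.76 | 1.36 |

Table II gives the gain for soft ALPs. Ref. [2] uses $\theta_0=29$ mrad. Only the ratio $k/\theta_0$ enters, so the other columns also show the dependence on $k$.

**Table II.** Energy fraction carried into the cone by neutral pions.

| $\theta_0$ (mrad) | 10 | 20 | 29 | 44 |
|---|---|---|---|---|
| $F_1$ | 0.112 | 0.135 | 0.143 | 0.150 |
| $F^-$ | 0.186 | 0.253 | 0.287 | 0.324 |
| $F^+$ | 0.203 | 0.276 | 0.313 | 0.353 |
| $F/F_1$ | 1.66–1.81 | 1.88–2.05 | 2.00–2.18 | 2.15–2.34 |

The collinear approximation omits multiple scattering and the Primakoff deflection, which matter below a few GeV. For soft photons these effects do not depend on the pion energy, so they blur the edge of the cone in the same way for every generation. Doubling $\theta_0$ changes the gain by only about 13%, so we expect the blurring to have little effect on the ratio.

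Table III gives the gain at fixed ALP energy.

**Table III.** Lower bounds from Eqs. (14) and (15), evaluated in Appendix A.

| ALP energy (GeV) | 2 | 5 | 10 | 20 | 40 | 80 |
|---|---|---|---|---|---|---|
| $G$, 20 mrad | 1.88 | 1.86 | 1.80 | 1.64 | 1.52 | 1.31 |
| $G$, 29 mrad | 2.00 | 1.97 | 1.85 | 1.73 | 1.52 | 1.31 |
| $S$ | 9.9 | 4.7 | 2.9 | 1.91 | 1.39 | 1.12 |
| $SG$, 29 mrad | 20 | 9.3 | 5.4 | 3.3 | 2.1 | 1.5 |

### B. Sensitivity projections

**Parent-level acceptance.** Ref. [2] keeps only protons that interact in the first interaction length, through a deliberately conservative factor $1-e^{-1}$. Ref. [3] already removes this factor.

For $m_a\lesssim100$ MeV, the photon-dominated yield of Ref. [2] comes mostly from soft shower photons, so Table II applies. With the same geometry, energy threshold and exposure,

$$
\boxed{\;\frac{N}{N_{[2]}}=\frac{F}{(1-e^{-1})F_1}=3.2\text{–}3.5,\qquad \frac{g^{\min}_{[2]}}{g^{\min}}=1.33\text{–}1.36\;} \tag{16}
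$$

Here $g^{\min}$ is the smallest accessible coupling in the long-lifetime limit. Of the gain in yield, a factor of 1.58 comes from the remaining protons and a factor of 2.0–2.2 from secondary hadrons.

The ranges in Eq. (16) are the bounds of Eq. (11) and do not include the model uncertainty. The two variations in Appendix B give yield ratios of 2.6 and 3.9. For heavier ALPs, the ratio is at least $1.58\,G$, which is 2.4 or more for ALP energies up to 40 GeV.

In the electron-dominated benchmark, Primakoff production leads above about 100 MeV [2], and Eq. (2) supplies a further factor of four. For ALP energies up to 10 GeV, the SHiP Primakoff yield grows by at least $4\times1.58\times1.85\simeq12$, or a factor of 1.85 in $1/f$. At BDX, which has an electron beam, only Eq. (2) applies. It improves the Primakoff reach by at least $\sqrt2$ in the long-lifetime limit.

**Daughter-level acceptance.** Equation (9) applies unchanged to the detector response of Ref. [3], because that response enters only through $Y$. For a numerical statement we assume that the efficiency at fixed $\omega$ falls with angle. It is then a positive combination of cones, and the gain is a weighted average of $G(\omega,\theta_0)$.

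The calorimeter has half-widths of 23 and 34 mrad [3]. An efficiency that falls parabolically to zero at its edge corresponds to a mean cone of about 20 mrad, so we take the first row of Table III as representative. The rate then exceeds that from the flux of Ref. [3] by a factor of at least 1.9 at 2 GeV, 1.8 at 10 GeV and 1.5 at 40 GeV. The corresponding gain in coupling is 11–17%.

This changes the balance between primary and cascade production. Our bound on $S$ falls below 2 near 20 GeV, in line with the finding of Ref. [3] that electromagnetic showers lose their lead once cuts select hard ALPs. With secondary hadrons included, $SG>2$ at every energy up to 40 GeV, in both cones. Cascades are therefore the dominant source in that whole range, which extends to a boost of 40 for a 1 GeV ALP.

**Room for further improvement.** The fraction $F$ cannot exceed the total fraction of the beam energy that goes into neutral pions. For protons, calorimetry studies give this as about $1-(E_0/2.6~{\rm GeV})^{-0.17}=0.58$ [9]. No treatment of the hadronic cascade can therefore raise the soft yield in the 29 mrad cone to more than about twice our lower bound, which is a further 20% in coupling.

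## VI. Conclusions

Within a solvable scaling model, secondary hadronic collisions raise the neutral-pion flux at SHiP at every energy and angle. Unlike the gain from electromagnetic showers, this gain cannot be removed by cuts on soft photons.

For light ALPs, the yield is more than three times the projection of Ref. [2]. It is about twice the yield from a complete first-collision flux such as that of Ref. [3]. The change in coupling reach is moderate because the rate scales as the fourth power of the coupling. We expect little change at the large-coupling boundary, which is set by the hardest pions, where $R$ approaches one.

The main uncertainty is forward particle production in a heavy target, which moves the soft yield by about 25% in the variations we considered. A simulation with a tungsten event generator should reduce it. We have not studied backgrounds, and we leave the selections of Refs. [2, 3] unchanged. Until such a simulation exists, Table I can be applied directly to existing samples, for ALPs or for any other particle produced by neutral pions and their showers.

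## Appendix A: Residues and integrals

The zeros of $P$ are $s_0=0.85809$ and $s_\pm=-0.67905\pm0.83921i$. Partial fractions in Eqs. (4) and (6) give

$$
x\phi=\sum_jc_jx^{-s_j},\qquad x\psi=\sum_j(p_j+q_jx^2)\,x^{-s_j},
$$

where

$$
c_j=\frac1{2P'(s_j)},\quad p_j=c_j\left[1-\frac{M(s_j)}{P(s_j+2)}\right],\quad q_j=-c_j\frac{M(s_j-2)}{P(s_j-2)} .
$$

| $j$ | $c_j$ | $p_j$ | $q_j$ |
|---|---|---|---|
| $0$ | $0.16302$ | $0.14967$ | $0.15379$ |
| $\pm$ | $-0.08151\pm0.14930i$ | $-0.10240\pm0.16838i$ | $-0.04933\pm0.04384i$ |

These values reproduce $\phi(1)=\psi(1)=0$, $\tilde\phi(1)=1$ and $\tilde\psi(1)=56/61$.

Up to exponentially small terms, $\int_0^1x^{-s}e^{-x^2/x_c^2}dx=I(s)$ with $I(s)=\frac12\Gamma\!\left(\frac{1-s}2\right)x_c^{1-s}$. Thus

$$
F^+=1-\sum_jc_jI(s_j),\qquad F^-=\frac{56}{61}-\sum_j\big[p_jI(s_j)+q_jI(s_j-2)\big]. \tag{A1}
$$

Equation (12) keeps the $c_0$ and $p_0$ terms. The largest omitted terms have modulus below $0.19\,x_c^{1.679}$ and oscillate in $\ln x_c$. Table II includes them.

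To evaluate Eq. (14) for $\omega\le10$ GeV, we bound the denominator by $F_1$. The function $\psi$ is positive for $x\le w$, and $\chi\le x^2/x_c^2$, so

$$
\int_w^1x\psi\chi\,dx\ge F^--\frac1{x_c^2}\int_0^wx^3\psi\,dx\simeq F^--\frac{0.070\,w^{2.142}}{x_c^2}.
$$

For $\omega\ge20$ GeV, we bound the denominator by

$$
H(w)=\int_w^1x\phi_1\,dx=\tfrac16-w+\tfrac43w^{3/2}-\tfrac12w^2 .
$$

Since $\psi\le\phi$, and $x\phi$ is decreasing by the remark after Eq. (10),

$$
\int_w^1x\psi\chi\,dx\ge\int_w^1x\psi\,dx-\frac{\sqrt\pi}2\,x_c\,w\phi(w)\,{\rm erfc}(w/x_c).
$$

At $w=0.05,\,0.1,\,0.2$ the first integral on the right is $0.2280,\,0.1577,\,0.0864$.

Finally, inserting Eq. (8) into Eq. (15) gives

$$
S\ge\frac{\frac{4}{9}w^{-2}H(w)+\frac{14}9w\left(\frac12w^{-2}-\frac43w^{-3/2}+w^{-1}-\frac16\right)}{2\left(w^{-1}-4w^{-1/2}+3-\ln w\right)} .
$$

## Appendix B: Checks and variations of the hadronic model

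**Calorimetry.** The energy remaining in hadrons scales as a power $E^m$ of the beam energy, with $m\simeq0.82$–$0.86$ [9]. In our model $m=s_0=0.858$, at the end of the range where conversion to photons is slowest.

**Spectrum-weighted moments.** At $s=1.7$, the moments for hadrons on air derived from accelerator data are [7]

$$
Z_{NN}=0.298,\quad Z_{N\pi^\pm}=0.079,\quad Z_{N\pi^0}=0.039,\quad Z_{\pi\pi}=0.271,\quad Z_{\pi\pi^0}=0.098 .
$$

They give a ratio of complete to first-collision moments of

$$
\frac1{1-Z_{NN}}\left[1+\frac{Z_{N\pi^\pm}Z_{\pi\pi^0}}{Z_{N\pi^0}(1-Z_{\pi\pi})}\right]=1.81 .
$$

Our model gives $1/[1-\tilde h(1.7)]=1.88$.

**Primary photons.** The number of first-collision pions in the cone is

$$
\int_0^1\phi_1\chi\,dx=-\ln x_c+\tfrac12\gamma_E-3+\Gamma(\tfrac14)\sqrt{x_c}-\tfrac{\sqrt\pi}2x_c .
$$

This equals 1.60 at 44 mrad. With $F_1=0.150$, the mean photon energy is 18.8 GeV. The calibrated PYTHIA flux of Ref. [3] has 16.6 GeV in the same cone.

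**Range of scaling.** Scaling fails for slow hadrons, but they contribute little in the cone. Using $\chi\le x^2/x_c^2$, collisions of hadrons with energy fraction below $z$ add at most $x_c^{-2}\tilde\phi_1(3)\int_0^zt^3U\,dt$ to $F$. Here $\tilde\phi_1(3)=1/84$ and $U\simeq0.706\,t^{-1.858}$. For hadrons below 20 GeV and $\theta_0=29$ mrad this is about 0.005, or 2% of $F$.

**Variations.** Let $L(s)$ be the moment of the leading particle. In a meson collision, let that particle be neutral with probability $\epsilon$. The pion moments $\tilde\phi_\pi$ from a meson and $\tilde\phi$ from a nucleon then obey

$$
\tilde\phi_\pi=\tilde\phi_1+\epsilon L+\big[2\tilde\phi_1+(1-\epsilon)L\big]\tilde\phi_\pi,\qquad
\tilde\phi=\tilde\phi_1+2\tilde\phi_1\tilde\phi_\pi+L\tilde\phi .
$$

We estimate $F\simeq1-c_0I(s_0)$ at 29 mrad from the rightmost pole $s_0$ of $\tilde\phi$ and its residue $c_0$. This omits angular broadening, which lowers the baseline result by at most 8%.

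1. *Charge exchange.* Keep Eq. (3) and set $\epsilon=1/8$, which gives $Z_{\pi\pi^0}=0.096$, close to the value above. Then $s_0=0.813$, $c_0=0.239$ and $F\simeq0.35$.

2. *Heavy nucleus.* As an illustration of stronger stopping, take a leading spectrum $\frac37x^{-4/7}$ with mean 0.3, together with $x\phi_1=4.9(1-\sqrt x)^5$ and $\epsilon=1/3$. Energy is again conserved, and $\tilde\phi_1(1.7)=0.037$. Then $s_0=0.848$, $c_0=0.200$ and $F\simeq0.24$.

These values are 2.5 and 1.7 times the proton–proton value $F_1=0.143$. With the normalization of Ref. [2], they correspond to yield ratios of 3.9 and 2.6.
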